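\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\OF}{\mathcal{O}_F}
\newcommand{\Op}{\mathcal{O}_{(\mathfrak{p})}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\smat}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Ihara's lemma over imaginary quadratic fields]{Ihara's lemma over imaginary quadratic fields: a short proof in degree one and counterexamples in degree two}
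\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F33 (primary), 11F75 (secondary)}

\begin{abstract}
Klosin stated a version of Ihara's lemma for the parabolic cohomology of Bianchi groups in degrees one and two, in every weight $k\geq 2$. We give a short proof of the degree one statement under its original hypotheses. In it, restriction to a Sylow subgroup replaces the modular representation theory of $\SL_2$. We show that the degree two statement is false, and we compute the kernel in weight two when all cusp forms of the higher level are old.
\end{abstract}

\maketitle

\section{Introduction}

Ihara's lemma, in the form used by Ribet \cite{Ribet}, says that the two degeneracy maps from level $N$ to level $Np$ are jointly injective on mod $\ell$ cohomology, up to an Eisenstein error. Over an imaginary quadratic field $F$ it was proved in weight two by Klosin \cite{K08}, and also by Calegari and Venkatesh \cite[\S4.1]{CV}. In \cite{K13} Klosin stated an extension to all weights and to both degrees in which cusp forms occur.

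To describe it, let $\fN$ be a non-zero ideal of $\OF$, let $\fp\nmid\fN$ be a prime, and let $Y_n$ be the locally symmetric space of level $\fN\fp^n$. Put $\Phi(\fN)=N(\fN)\cdot\#(\OF/\fN)^\times$. Fix a prime $\ell\nmid\#\OF^\times$ and a finite extension $E\supset F$ of $\bfQ_\ell$ with ring of integers $\Oo$. For $k\ge2$ the two degeneracy maps add up to a map
$$\alpha_q:H^q_!(Y_0,\tilde L(k-2,E/\Oo))^2\to H^q_!(Y_1,\tilde L(k-2,E/\Oo))$$
(see section \ref{prelim}). The main theorem of \cite{K13} asserts that $\alpha_1$ is injective if $\ell>k-2$ and $\ell\nmid\Phi(\fN)$, and that $\alpha_2$ is injective with no further condition on $\ell$. We prove the first assertion. The second is false, so the theorem as a whole cannot be proved as stated.

\begin{thm}[Theorem \ref{H1} and Corollary \ref{seven}]\label{main}\leavevmode
\begin{itemize}
\item[(i)] If $\ell>k-2$ and $\ell\nmid\Phi(\fN)$, then $\alpha_1$ is injective.
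\item[(ii)] Let $F=\bfQ(\sqrt{-11})$, $\fN=(\sqrt{-11})$, $\fp=(\frac{-3+\sqrt{-11}}2)$, $k=2$ and $\ell=7$. Then $\ker\alpha_2\cong\Oo/7\Oo$.
\end{itemize}
\end{thm}

The proof of (i), in section \ref{secH1}, has two steps. The first is standard: an amalgam and Serre's theorem on the congruence subgroup problem show that $\ker\alpha_1$ consists of congruence classes. This argument goes back to Ihara and Ribet, and versions of it appear in \cite{Diamond,K08,K13,CV}.

The simplification is in the second step, which shows that a parabolic congruence class is zero. Following Diamond \cite{Diamond}, Klosin uses the parabolic condition one unipotent element at a time. This leaves a cohomology group of $\SL_2(\OF/\ell)$, which he treats by embedding the coefficients in a tensor product of induced modules and decomposing that product with the help of \cite{ST}. We instead make the cocycle vanish on a whole unipotent subgroup. The cocycle then descends to a finite group in which the image of that subgroup is a Sylow $\ell$-subgroup, so it is a coboundary. No representation theory and no special choice of ideal class representatives is needed. Weight two is not a separate case, and split and inert $\ell$ are handled together. Ramified $\ell$, which the statement in \cite{K13} allows but its proof does not discuss, takes one more computation.

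In section \ref{secH2} we locate the gap in the degree two argument of \cite{K13} and give a counterexample with $\ell=3$ that can be checked by hand. In section \ref{secLR} we prove what remains true in degree two and deduce (ii), using one dimension taken from Cremona's tables. The cause of (ii) is that level raising over $F$ can fail in characteristic zero. That phenomenon, and the effect of level-raising primes on regulators, are studied in \cite{CV}.

\section{Preliminaries}\label{prelim}

\subsection{Congruence subgroups and symmetric spaces}
Let $K_n\subset\GL_2(\widehat{\Oo}_F)$ consist of the matrices that are upper triangular modulo $\fN\fp^n$, and put
$$Y_n=\GL_2(F)\backslash\GL_2(\mathbf A_F)/K_nU_2(\bfC)\bfC^\times .$$
For $\tau=\diag(a,1)$, with $a$ a finite idele, put $\Gamma_{n,\tau}=\GL_2(F)\cap\tau K_n\tau^{-1}$. As $a$ runs through representatives of the ideal classes, the quotients of hyperbolic $3$-space by these groups are the components of $Y_n$. We fix such representatives $\tau_j$, trivial at the primes dividing $\ell\fN\fp$.

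Let $\pi$ be an idele which is a uniformizer at $\fp$ and $1$ elsewhere. Put $\eta=\diag(\pi,1)$ and $\tau'=\tau\eta^{-1}$. The degeneracy maps $d_1,d_2:Y_1\to Y_0$ are $x\mapsto x$ and $x\mapsto x\eta^{-1}$. They correspond to the inclusions of $\Gamma_{1,\tau}=\Gamma_{0,\tau}\cap\Gamma_{0,\tau'}$ in $\Gamma_{0,\tau}$ and in $\Gamma_{0,\tau'}$.

We write $G_\tau=\Gamma_{0,\tau}\cap\SL_2(F)$. This is a finitely generated group whose index in $\Gamma_{0,\tau}$ divides $\#\OF^\times$. By strong approximation, $\gamma\mapsto\tau^{-1}\gamma\tau$ embeds it as a dense subgroup of
$$\mG=K_0\cap\SL_2(\widehat{\Oo}_F)=\prod_\fq\mG_\fq .$$

\subsection{The coefficients}
Put $m=k-2$ and let $\varpi$ be a uniformizer of $\Oo$. Let $D_F$ be the discriminant of $F$ and $\delta=\sqrt{D_F}$. As $\ell$ is odd, the ring $R=\OF\otimes\bfZ_\ell$ equals $\bfZ_\ell\oplus\bfZ_\ell\delta$. It acts on $\Oo$-modules through $F\subset E$.

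Dehomogenizing $\Sym^m\otimes\overline{\Sym}{}^m$, we view $M=L(m,E/\Oo)$ as the module of polynomials $P(z,w)$ with coefficients in $E/\Oo$ and of degree at most $m$ in each variable. A matrix $\gamma=\smat{a&b\\c&d}$ over $R$ acts by
$$(\gamma P)(z,w)=(a+cz)^m(\bar a+\bar cw)^m\,P\Bigl(\frac{b+dz}{a+cz},\frac{\bar b+\bar dw}{\bar a+\bar cw}\Bigr).$$
Put $u(x)=\smat{1&x\\0&1}$ and $u'(x)=\smat{1&0\\x&1}$. Then
$$(u(x)P)(z,w)=P(z+x,w+\bar x).$$
We write $V=M[\varpi]$ for the $\varpi$-torsion and $\partial P$ for the coboundary $\gamma\mapsto\gamma P-P$. The group $K_n$ acts on $M$ through its $\ell$-component, which defines the sheaf $\tilde M=\tilde L(m,E/\Oo)$ on $Y_n$. Accordingly $\gamma\in\Gamma_{n,\tau}$ acts through $\tau^{-1}\gamma\tau$.

\subsection{Cohomology}\label{coh}
As usual $H^q_!$ is the image of $H^q_c$ in $H^q$, and $H^q_P(\Gamma,M)$ consists of the classes that vanish on $\Gamma\cap B$ for every Borel subgroup $B$ of $\GL_2(F)$. We put $\alpha_q(f,g)=d_1^*f+d_2^*g$.

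The definition of $d_2^*$ in \cite{K13} uses an isomorphism of coefficient sheaves induced by $\eta$. It therefore presupposes that $k=2$ or $\fp\nmid\ell$, since otherwise $\eta^{-1}K_0\eta$ does not preserve the lattice $L(m,\Oo)$. We keep this convention except in Remark \ref{pl}, which settles the natural variant of $\alpha_1$ in the remaining case.

Both the $\tau_j$ and the $\tau_j'$ represent the components of $Y_0$. So in group cohomology $\alpha_q$ is the direct sum, over $\tau=\tau_j$, of the maps
\begin{equation}\label{alpha}
\begin{aligned}
H^q_P(\Gamma_{0,\tau},M)\oplus H^q_P(\Gamma_{0,\tau'},M)&\to H^q_P(\Gamma_{1,\tau},M),\\
(f,g)&\mapsto f|_{\Gamma_{1,\tau}}+g|_{\Gamma_{1,\tau}}.
\end{aligned}
\end{equation}
This is the form used in Theorems 3.1 and 4.1 of \cite{K13}. The natural map
$$H^q_!(Y_n,\tilde M)\to\bigoplus_jH^q_P(\Gamma_{n,\tau_j},M)$$
is bijective for $\ell\ge5$, because $\GL_2(F)$ then has no element of order $\ell$. For $q=1$ it is injective for every $\ell$, by the five-term sequence of equivariant cohomology. Hence for Theorem \ref{main}(i) it suffices to consider \eqref{alpha}.

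\subsection{Duality and automorphic forms}
The following facts are needed only in section \ref{secLR}. Let $\ell\geq5$ and $\Lambda_n=H^1_!(Y_n,\Oo)$. An element of $\Lambda_n$ is a family of homomorphisms $\Gamma_{n,\tau_j}\to\Oo$ that vanish on the stabilizers of the cusps. Thus $\Lambda_n$ is free. By the Eichler--Shimura--Harder isomorphism \cite{Harder}, $\Lambda_n\otimes\bfC$ is isomorphic as a Hecke module to the space $\mS_2(K_n)$ of weight two cusp forms (we fix an embedding $E\subset\bfC$).

Poincar\'e duality identifies $H^2_c(Y_n,E/\Oo)\to H^2(Y_n,E/\Oo)$ with the $E/\Oo$-dual of $H^1_c(Y_n,\Oo)\to H^1(Y_n,\Oo)$. Taking images gives
\begin{equation}\label{PD}
H^2_!(Y_n,E/\Oo)=\Hom_\Oo(\Lambda_n,E/\Oo),
\end{equation}
and under this identification $d_i^*$ is dual to the trace $d_{i*}$.

\section{The failure of Ihara's lemma for $H^2$}\label{secH2}

The proof of \cite[Theorem 3.1]{K13} needs restriction on $H^2(\,\cdot\,,M)$, from a $\{\fp\}$-arithmetic group to $G_\tau$, to be zero. It shows that restriction kills the maximal divisible submodule, and that this submodule has a finite complement. However, nothing forces the complement to restrict to zero. The following example contradicts the statement itself.

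\begin{thm}\label{three}
Let $F=\bfQ(i)$, $\fN=(13)$, $k=2$ and $\ell=3$. For every $\fp\nmid13$, the map \eqref{alpha} with $q=2$ and $\tau=1$ is not injective.
\end{thm}

\begin{proof}
The elements of $\Gamma_{0,\tau}$ and $\Gamma_{0,\tau'}$ are integral at $13$ and upper triangular modulo $13$. Define homomorphisms $\chi_\pm$ from these groups to $\bfZ/3$ as follows: map the lower right entry to $\bfF_{13}^\times$ by $i\mapsto\pm5$, and take its logarithm to the base $2$, modulo $3$. Then
$$\kappa(\gamma,\gamma')=\tfrac13\chi_+(\gamma)\chi_-(\gamma')\in E/\Oo$$
is a $2$-cocycle on both groups. An element of either group that lies in a Borel subgroup has eigenvalues in $\OF^\times$, which has order $4$. So it is killed by $\chi_\pm$. Hence $\kappa$ is parabolic, and $(\kappa,-\kappa)$ lies in the kernel of \eqref{alpha}.

The matrices $\gamma=\smat{-4&-1\\13&3}$ and $\gamma'=\smat{-4-i&-1\\13&3-i}$ commute. Their determinants are $1$ and $i$, so they lie in $\Gamma_{0,\tau}$. Modulo $13$ we have $3=2^4$, $3-5=2^7$ and $3+5=2^3$. Therefore $\kappa(\gamma,\gamma')=0$ and $\kappa(\gamma',\gamma)=\frac13$. A coboundary with trivial coefficients is symmetric on commuting pairs, so the class of $\kappa$ is not zero.
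\end{proof}

This example uses an element of order $\ell$, and we claim it only for group cohomology. In Corollary \ref{seven} there are no such elements, and group and sheaf cohomology agree.

\section{Ihara's lemma for $H^1$}\label{secH1}

\begin{thm}\label{H1}
If $\ell>k-2$ and $\ell\nmid\#\OF^\times\,\Phi(\fN)$, then the maps \eqref{alpha} with $q=1$ are injective. Hence so is $\alpha_1$.
\end{thm}

We keep these hypotheses throughout the section. Let $\Op$ be the ring of elements of $F$ that are integral away from $\fp$. As in the earlier proofs, we rely on two theorems of Serre.

\begin{thm}[Serre]\label{serre}\leavevmode
\begin{itemize}
\item[(a)] A dense subgroup of $\SL_2(F_\fp)$ is the amalgam of the stabilizers in it of two adjacent vertices of the Bruhat--Tits tree, over their intersection \cite[II.1.4, Theorem 3]{Trees}.
\item[(b)] The kernel of the map from the profinite completion of $\SL_2(\Op)$ to its congruence completion is finite, of order dividing $\#\OF^\times$ \cite[Th\'eor\`eme 2]{Serre}.
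\end{itemize}
\end{thm}

Call an element of $H^1(G_\tau,M)$ a \emph{congruence class} (cf.\ \cite{CV}) if a cocycle representing it vanishes on some congruence subgroup. Each element of $M$ is fixed by a congruence subgroup, so every representing cocycle then has this property. Such a cocycle extends to a locally constant cocycle on $\mG$.

Restriction from $\Gamma_{0,\tau}$ to $G_\tau$ is injective on cohomology, because the index is prime to $\ell$. So Theorem \ref{H1} follows from Lemma \ref{glue}, together with Lemma \ref{vanish} applied to $\tau_j$ and $\tau_j'$.

\begin{lemma}\label{glue}
Let $\tau=\tau_j$. If $f\in H^1(G_\tau,M)$ and $g\in H^1(G_{\tau'},M)$ satisfy $f+g=0$ on $G_\tau\cap G_{\tau'}$, then $f$ and $g$ are congruence classes.
\end{lemma}

\begin{proof}
Let $G$ consist of the $\gamma\in\SL_2(F)$ with $\tau^{-1}\gamma\tau\in\mG_\fq$ for all $\fq\ne\fp$. By strong approximation $G$ is dense in $\SL_2(F_\fp)$, so it is the amalgam of $G_\tau$ and $G_{\tau'}$. Represent $f$ and $-g$ by cocycles that agree on the intersection. A cocycle is the same as a homomorphic section of the semidirect product with $M$, so these two glue to a cocycle $\phi:G\to M$. Since $G$ is finitely generated, $\phi$ takes values in $M[\ell^s]$ for some $s$.

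Choose a congruence subgroup $\Delta$ of $\SL_2(\Op)$ that lies in $G$ and acts trivially on $M[\ell^s]$. Then $\phi|_\Delta$ is a homomorphism to a finite $\ell$-group. Its extension to the profinite completion kills the kernel in Theorem \ref{serre}(b), whose order is prime to $\ell$. So $\phi$ vanishes on a congruence subgroup.
\end{proof}

For an ideal $I$ of a ring $A$, let $\SL_2(A,I)$ be the kernel of reduction modulo $I$ on $\SL_2(A)$. We record a standard fact about these groups.

\begin{lemma}\label{gen}
If $A$ is a finite product of local rings, then $\SL_2(A,I)$ is generated by the matrices $u(x)$, $u'(x)$ and $u(1)u'(x)u(-1)$ with $x\in I$.
\end{lemma}

\begin{proof}
We may take $A$ local. Let $\gamma=\smat{a&b\\c&d}\in\SL_2(A,I)$. If $a$ is not a unit, then $I=A$ and we replace $\gamma$ by $u(1)\gamma$. Now $\gamma=u'(c/a)\diag(a,a^{-1})u(b/a)$. The matrix $u(1)u'(a-1)u(-1)$ also has upper left entry $a$. The same factorization, applied to it, expresses $\diag(a,a^{-1})$ in terms of the generators.
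\end{proof}

\begin{lemma}\label{vanish}
For any $\tau$, the only congruence class in $H^1_P(G_\tau,M)$ is zero.
\end{lemma}

\begin{proof}
These classes form a torsion $\Oo$-module, so it is enough to consider one that is killed by $\varpi$. Since $M$ is divisible, we can represent it by a cocycle $\phi$ with values in $V$. We extend $\phi$ to $\mG$. By the Chinese remainder theorem, the upper and the lower unipotent subgroups of $G_\tau$ are dense in those of $\mG$. So on each of these two subgroups of $\mG$, the cocycle $\phi$ is the coboundary of an element of $M$.

\smallskip
\emph{Step 1: the primes not dividing $\ell$.}
For $\fq\nmid\ell$ the group $\mG_\fq$ acts trivially on $M$. Thus $\phi|_{\mG_\fq}$ is a homomorphism that kills both unipotent subgroups. By Lemma \ref{gen} it kills $\SL_2(\Oo_{F,\fq},\fN\Oo_{F,\fq})$, a normal subgroup of index dividing $\Phi(\fN)$. So it is zero. Hence $\phi$ factors through $\prod_{\fq\mid\ell}\mG_\fq$, which is $\SL_2(R)$ because $\ell\nmid N(\fN)$.

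\smallskip
\emph{Step 2: it suffices to arrange that $\phi(u(R))=0$.}
Let $J$ be the Jacobson radical of $R$. The group $\SL_2(R,J)$ acts trivially on $V$. So the restriction of $\phi$ to it is a homomorphism, and
\begin{equation}\label{equiv}
\phi(\gamma\sigma\gamma^{-1})=\gamma\phi(\sigma)\qquad(\gamma\in\SL_2(R),\ \sigma\in\SL_2(R,J)).
\end{equation}
All the generators in Lemma \ref{gen} are conjugate to elements of $u(I)$. Hence for every ideal $I\subset J$,
\begin{equation}\label{kill}
\phi(u(I))=0\quad\Longrightarrow\quad\phi(\SL_2(R,I))=0 .
\end{equation}
If $\phi(u(R))=0$, then $\phi$ therefore descends to a cocycle on $\SL_2(R/J)$ that vanishes on the Sylow $\ell$-subgroup $u(R/J)$. Restriction to a Sylow $\ell$-subgroup is injective on $H^1(\,\cdot\,,V)$, so $\phi$ is a coboundary.

It remains to achieve $\phi(u(R))=0$ by subtracting from $\phi$ coboundaries that take values in $V$.

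\smallskip
\emph{Step 3: normalizing $\phi$ on $u(R)$.}
Let $\epsilon\in\Oo^\times$. A polynomial of degree at most $m$, with coefficients in an $\Oo$-module, is zero if it vanishes at $0,\epsilon,\dots,m\epsilon$. Indeed, the Vandermonde determinant is a unit because $m<\ell$.

Write $\phi=\partial P$ on $u(R)$, with $P\in M$. Constants are fixed by $u(R)$, so we may assume $P(0,0)=0$. As $\varpi\phi=0$, the polynomial $\varpi P$ is fixed by $u(R)$. Put
$$t=z-w,\qquad Q(t)=P(t,0),\qquad P_1=P(z,w)-Q(t).$$
Then $\varpi P_1$ vanishes at $w=0$ and is invariant under $(z,w)\mapsto(z+1,w+1)$. So it vanishes at $w=0,\dots,m$ and is zero. Thus $P_1\in V$, and after subtracting $\partial P_1$ we have
\begin{equation}\label{Q}
\phi(u(x))=Q(t+x-\bar x)-Q(t)\qquad(x\in R).
\end{equation}
Here $Q(0)=0$, and taking $x=\delta$ shows that $\varpi Q$ has period $2\delta$. If $\ell\nmid D_F$, then $2\delta$ is a unit, so $\varpi Q=0$. Subtracting $\partial Q$ then gives $\phi(u(R))=0$. This finishes the proof for unramified $\ell$.

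\smallskip
\emph{Step 4: ramified $\ell$.}
Now $J=\delta R$, $J^2=\ell R$ and $R/J=\bfF_\ell$. We may assume $m\geq1$, as otherwise $Q=0$.

Let $\lambda t^m$ be the term of degree $m$ in $Q$. Periodicity gives $2m\delta\varpi\lambda=0$, so $\delta\varpi\lambda=0$, and $\varpi\lambda t^m$ is fixed by $\SL_2(R,J)$. Being a multiple of $(z-w)^m$, it is also fixed by $\SL_2(\bfZ_\ell)$. Hence it is fixed by $\SL_2(R)$, which means that $\partial(\lambda t^m)$ takes values in $V$. After subtracting this coboundary, \eqref{Q} holds with $\deg Q\le m-1$. Then $\phi(u(\delta))=h(t)$ with $\deg h\le m-2$, and
$$\phi(u(a+b\delta))=\phi(u(b\delta))=b\,h(t)\qquad(a,b\in\bfZ_\ell).$$
So we must show that $h=0$.

By the last formula and \eqref{kill}, $\phi$ kills $\SL_2(R,\ell R)$. Modulo $\ell R$ we have
$$u(1)u'(\delta)u(-1)\cdot u(-1)u'(\delta)u(1)\equiv\smat{1&-2\delta\\2\delta&1}\equiv u'(\delta)^2u(\delta)^{-2}.$$
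Put $W=\phi(u'(\delta))$. Applying $\phi$ to this congruence and using \eqref{equiv}, we get
\begin{equation}\label{W}
W(z+1,w+1)+W(z-1,w-1)=2W(z,w)-2h(z-w).
\end{equation}
Since $u'(\delta)$ is the conjugate of $u(-\delta)$ by $\smat{0&-1\\1&0}$, we also have $W=-z^mw^mh(1/w-1/z)$. The coefficient of $z^m$ in $W$ is therefore $r(w)=-w^mh(1/w)$, which is divisible by $w^2$. Comparing coefficients of $z^m$ in \eqref{W} gives
$$r(w+1)-2r(w)+r(w-1)=0.$$
If $r\neq0$, its degree $e$ satisfies $2\le e\le m<\ell$. The coefficient of $w^{e-2}$ on the left is then the unit $e(e-1)$ times the leading coefficient of $r$, a contradiction. So $r=0$ and $h=0$.
\end{proof}

This completes the proof of Theorem \ref{H1}.

\begin{rem}\label{pl}
Suppose that $k>2$ and $\fp\mid\ell$, so that the definition of $\alpha_1$ in \cite{K13} does not apply. The natural substitute for \eqref{alpha} is $(f,g)\mapsto f+\iota g$, where $\iota$ is the action on $M$ of the $\ell$-component of $\diag(1,\pi)$. On $V$ the map $\iota$ is neither zero nor bijective.

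If $\ell\nmid D_F$, this substitute is still injective. In that case $V$ is an irreducible $\Oo[\SL_2(R)]$-module \cite{BN}. An element of the kernel killed by $\varpi$ is given by $V$-valued cocycles $f,g$ with $f=-\iota g$ on some congruence subgroup. As in \eqref{equiv}, the values of $f$ on a sufficiently small normal congruence subgroup of $G_\tau$ span a submodule of $V$. This submodule lies in $\iota V$, so it is zero. The values of $g$ on a sufficiently small normal congruence subgroup of $G_{\tau'}$ then span a submodule inside $\ker\iota$, which is again zero. Lemma \ref{vanish} now shows that both classes vanish.

If $\ell\mid D_F$, the substitute need not be injective. Take $F=\bfQ(\sqrt{-11})$, $\ell=11$, $\fN=(14)$ and $k=4$. The base change of the weight two newform of level $14$ yields a non-zero parabolic homomorphism $\xi:\Gamma_{0,\tau'}\to\varpi^{-1}\Oo/\Oo$. Then $g=\xi\cdot(z-w)^2$ is a parabolic cocycle with $\iota g=0$. It is not a coboundary, because by Lemma \ref{vanish} in weight two $\xi$ vanishes on no congruence subgroup.
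\end{rem}

\section{Level raising and the kernel in degree two}\label{secLR}

We now describe what can be said about $\ker\alpha_2$. Let $\ell\ge5$ and let $\alpha_q^+=(d_{1*},d_{2*})$ be the pair of trace maps. Put $T_\fp=d_{1*}d_2^*$ and $T'_\fp=d_{2*}d_1^*$. These Hecke operators differ by the action of the central element $\pi$. So they commute, and they are equal if $k=2$ and $\fp$ is principal. Both $d_i$ have degree $N\fp+1$, whence
$$\alpha_q^+\alpha_q=\Theta:=\begin{bmatrix}N\fp+1&T_\fp\\T'_\fp&N\fp+1\end{bmatrix}.$$

\begin{thm}\label{ker}
Let $\ell\geq5$.
\begin{itemize}
\item[(i)] In every weight, $\ker\alpha_2$ is killed by $T_\fp T'_\fp-(N\fp+1)^2$.
\item[(ii)] If $k=2$, $\ell\nmid\Phi(\fN)$ and $\dim\mS_2(K_1)=2\dim\mS_2(K_0)$, then
$$\ker\alpha_2\cong\Hom_\Oo(\Lambda_0^2/\Theta\Lambda_0^2,\,E/\Oo).$$
\end{itemize}
\end{thm}

\begin{proof}
Part (i) holds because $\ker\alpha_2\subset\ker\Theta$, and $\ker\Theta$ is killed by $\det\Theta$.

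For (ii), let $x\in\Lambda_0^2$ satisfy $\alpha_1x\in\varpi\Lambda_1$. Then $\varpi^{-1}x$ modulo $\Oo$ lies in the kernel of $\alpha_1$ with coefficients in $E/\Oo$, so it is zero by Theorem \ref{H1}. Thus the homomorphisms making up $x$ take values in $\varpi\Oo$, that is, $x\in\varpi\Lambda_0^2$. This shows that $\alpha_1:\Lambda_0^2\to\Lambda_1$ is injective modulo $\varpi$. The two modules are free of the same rank, so it is an isomorphism. Consequently $\alpha_1^+:\Lambda_1\to\Lambda_0^2$ has image $\Theta\Lambda_0^2$. By \eqref{PD}, $\alpha_2$ is the dual of this last map.
\end{proof}

By (i), the kernel is supported where the level-raising condition holds. Under the hypotheses of (ii) it is non-zero as soon as some eigenform of level $\fN$ satisfies that condition.

\begin{cor}\label{seven}
For $F=\bfQ(\sqrt{-11})$, $\fN=(\sqrt{-11})$, $\fp=(\frac{-3+\sqrt{-11}}2)$, $k=2$ and $\ell=7$, one has $\ker\alpha_2\cong\Oo/7\Oo$.
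\end{cor}

\begin{proof}
Here $N\fp=5$ and $\Phi(\fN)=110$. We quote the following from Cremona's modular symbol computations (see \cite{Cremona} for the method), as recorded in \cite{LMFDB} under the labels 2.0.11.1-11.1 and 2.0.11.1-55.2:
$$\dim\mS_2(K_0)=1,\qquad\dim\mS_2(K_1)=2.$$
The first space is spanned by the base change of the classical newform of level $11$, whose expansion begins $q-2q^2-q^3+2q^4+q^5$. (Given this form, the second dimension implies the first.) As $5$ splits in $F$, we get $T_\fp=T'_\fp=1$ on $\Lambda_0\cong\Oo$. Hence $\Theta=\smat{6&1\\1&6}$, with cokernel $\Oo/35\Oo=\Oo/7\Oo$. Now apply Theorem \ref{ker}(ii).
\end{proof}

In this example $\fN\cap\bfZ=11\bfZ$, $\ell>k-1$ and $\ell\nmid6D_F\Phi(\fN\fp)$. So it satisfies every condition on $\fN$ and $\ell$ imposed anywhere in \cite{K13}.

\end{document}
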